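\documentclass[11pt]{article}
\usepackage[a4paper, margin=1in]{geometry}
\usepackage{amsmath, amssymb, amsthm, mathtools}
\usepackage{enumitem}
\usepackage[colorlinks,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{claim}{Claim}[theorem]
\newenvironment{claimproof}{\begin{proof}\renewcommand{\qedsymbol}{$\diamond$}}{\end{proof}}
\newcommand{\cE}{\mathcal{E}}

\title{Sharp Asymptotics for the Range of Clique Counts}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $\Gamma(n)$ be the set of integers that occur as the number of cliques in a graph on $n$ vertices. We prove that $\log|\Gamma(n)|=n-\bigl(\tfrac12+o(1)\bigr)\log^2 n/\log\log n$, and we also find the next term of the expansion. This improves both the lower bound of Neve, Pokrovskiy and Shapiro and the upper bound of Erd\H{o}s and Ern\'e, and it answers a question of the former authors. The lower bound is attained by an interval of consecutive integers in $\Gamma(n)$.
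\end{abstract}

\section{Introduction}

Counting the cliques of a graph, or equivalently the independent sets of its complement, is one of the basic enumeration problems of combinatorics, and many other counting problems can be phrased in this way (see the survey~\cite{Samotij}). Here a \emph{clique} is any set of pairwise adjacent vertices. It need not be maximal, and it may be empty.

Much of the literature on clique counts is extremal. For example, Wood~\cite{Wood} found the largest number of cliques in a graph with given numbers of vertices and edges. A different type of question asks how many values a graph parameter can take. Moon and Moser~\cite{MM} studied the number of different sizes of maximal cliques in an $n$-vertex graph, and Linek~\cite{Linek} showed that every positive integer is the number of independent sets of some bipartite graph.

This paper concerns a question of the second type. Write $\gamma(G)$ for the number of cliques of a graph $G$, and put $\Gamma(n)\coloneqq\{\gamma(G):|V(G)|=n\}$, which is a subset of $\{n+1,\dots,2^n\}$. All logarithms are to base $2$, except for those written $\ln$. The study of $\Gamma(n)$ goes back to Erd\H{o}s and Ern\'e.

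\begin{theorem}[\cite{EE}]\label{thm:EE}
For large $n$, the set $\Gamma(n)$ contains all integers between $n+1$ and $2^{n-6n^{5/6}}$. On the other hand, $|\Gamma(n)|=O(2^{n}n^{-2/5})$.
\end{theorem}

Kov\'acs and Nagy~\cite{KN}, working with independent sets, proved that $\log|\Gamma(n)|\ge n-2^{(1+o(1))\sqrt{\log n}}$ for infinitely many $n$, and that $|\Gamma(n)|=O(2^nn^{-0.2075})$. Neve, Pokrovskiy and Shapiro then brought the loss in the exponent down to a power of $\log n$.

\begin{theorem}[\cite{NPS}]\label{thm:NPS}
For large $n$, we have $\log|\Gamma(n)|\ge n-4\ln(2)\log^3 n$.
\end{theorem}

These results place $n-\log|\Gamma(n)|$ between constant multiples of $\log n$ and $\log^3 n$, and it was asked in~\cite{NPS} which power of $\log n$ is correct. We show that neither bound is tight and that the correct power is $2$. In fact, we determine $n-\log|\Gamma(n)|$ asymptotically. Set
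\[
\Phi(n)\coloneqq\frac{\log^2 n}{2(\log\log n-\log\log\log n)}
\qquad\text{and}\qquad
\cE(n)\coloneqq\frac{\log^2 n}{(\log\log n)^2}.
\]

\begin{theorem}\label{thm:main}
There is a constant $C$ such that, for all sufficiently large $n$,
\begin{enumerate}[label=\textup{(\roman*)}]
\item every integer $N$ with $n+1\le N\le 2^{\,n-\Phi(n)-C\cE(n)}$ belongs to $\Gamma(n)$, and
\item $|\Gamma(n)|\le 2^{\,n-\Phi(n)+C\cE(n)}$.
\end{enumerate}
In particular,
\[
\log|\Gamma(n)|=n-\frac{\log^2 n}{2\log\log n}\left(1+\frac{\log\log\log n+O(1)}{\log\log n}\right).
\]
\end{theorem}

Part (i) strengthens Theorem~\ref{thm:NPS} as well as the first statement of Theorem~\ref{thm:EE}. Part (ii) shows that the exponent in (i) is best possible up to the value of $C$. The proofs are self-contained.

\section{Notation and Outline of Proof}\label{sec:outline}

We write $[k]=\{1,\dots,k\}$, and $[a,b)$ for the set of integers $i$ with $a\le i<b$. Let $\gamma^*(G)\coloneqq\gamma(G)-|V(G)|-1$ be the number of cliques with at least two vertices. Adding isolated vertices does not change $\gamma^*$. Throughout, $n$ is sufficiently large, all implied constants are absolute, and
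\[
L\coloneqq\log n,\qquad \lambda\coloneqq\log L-\log\log L.
\]
Thus $2^\lambda=L/\log L$, $\Phi(n)=L^2/(2\lambda)$ and $\cE(n)=L^2/\log^2L$. Changing $\lambda$ by $O(1)$ changes $L^2/(2\lambda)$ by $O(\cE(n))$.

Let $I$ be a finite set of non-negative integers. Suppose that $H$ is a graph with a distinguished clique $M$ and with distinct non-adjacent pairs of vertices $e_i$, $i\in I$. For $J\subseteq I$, let $H_J$ be obtained from $H$ by adding the edges $e_j$ with $j\in J$. We call $H$ an \emph{$I$-board} with \emph{core} $M$ and \emph{switches} $e_i$ if
\begin{equation}\label{eq:board}
\gamma(H_{J\cup\{i\}})-\gamma(H_J)\ \text{ is an odd multiple of $2^i$ whenever $i\in I$ and $J\subseteq I\setminus\{i\}$.}
\end{equation}
The \emph{cost} of the board is $|V(H)\setminus M|$. The \emph{clique sum} of boards that share a core, and are otherwise vertex-disjoint, is their union.

For part (i) of Theorem~\ref{thm:main}, we build a $[0,m)$-board of small cost with a core of size $m$. Its switches produce every clique count modulo $2^m$, and a few more vertices then correct the leading digits. The framework is that of Neve, Pokrovskiy and Shapiro~\cite{NPS}, and a related one appears in~\cite{KN}. From~\cite{NPS} we take the large core, the subsets of the core whose sizes are powers of two, the set of core vertices indexed by binary strings, and the use of clique sums to treat successive blocks of digits.

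A base graph in~\cite{NPS} controls $2^\ell$ digits at cost $2\ell$, and needs about $\ell2^\ell$ spare core vertices. The base graphs of Section~\ref{sec:base} control $K2^\ell$ digits at cost $\ell+K+O(\log\ell)$, and need only $O(2^\ell)$ spare core vertices. There are three reasons for the gain. First, condition~\eqref{eq:board} does not require unwanted terms to be moved beyond the whole block of digits. Second, $K$ \emph{selector} vertices share one set of \emph{address} vertices. Third, the addresses form an antichain in the manner of Berger's code~\cite{Berger}, which halves the number of address vertices. With $K$ of order $2^\lambda$, each base graph divides the number of uncontrolled digits by about $2^\lambda$. The total cost is then about $\lambda+2\lambda+\dots+L\approx\Phi(n)$. This is carried out in Section~\ref{sec:lower}.

For part (ii), we pass to the complement and count independent sets. If there are many of them, then there are few vertices of large degree. List these vertices in order of increasing degree. Deleting the vertices of degree at least $d$ changes the count by at most $n2^{n-d}$, so roughly the first $d$ binary digits are determined by the graph that remains. We cut the list at the first place where the degrees exceed a certain threshold sequence, and show that the remaining graph has far fewer than $2^d$ possible isomorphism types. This is done in Section~\ref{sec:upper}. The idea of combining a bound on the matching number with a count of isomorphism types was used by Kov\'acs and Nagy~\cite{KN}. The new ingredients are the truncation by degree and a count that takes the degrees into account.

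\section{Constructing the Base Graphs}\label{sec:base}

A single digit can be controlled with one vertex. Let $M$ be a clique of size $m$ and let $0\le i<m$. Add a vertex $z$ joined to exactly $i$ vertices of $M$, and let $e_i$ consist of $z$ and one further vertex of $M$. Adding the edge $e_i$ creates exactly $2^i$ cliques, so this is an $\{i\}$-board of cost $1$. We call it a \emph{simple board}. The next lemma controls long intervals of digits much more cheaply.

\begin{lemma}\label{lem:base}
Let $\ell,K,a,m$ be positive integers with $a\ge\ell$ and $a+(K+2)2^\ell\le m$, and put $h\coloneqq\lceil\log(\ell+1)\rceil$. Then there is an $[a,a+K2^\ell)$-board $H$ with a core of size $m$ such that
\begin{enumerate}[label=\textup{(\alph*)}]
\item the cost of $H$ is $\ell+2h+K$, and
\item $\gamma(H_J)\le(K+1)2^{\ell+2h+m}$ for all $J\subseteq[a,a+K2^\ell)$.
\end{enumerate}
\end{lemma}

\begin{proof}
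Put $q\coloneqq2^\ell$, and note that $h\le\ell\le q$. The vertex set of $H$ is the disjoint union of a core $M$ of size $m$, a set $R\coloneqq[\ell]\sqcup Z$ of address vertices with $|Z|=2h$, and selectors $u_0,\dots,u_{K-1}$. This gives (a).

We first define the addresses. Since $\binom{2h}{h}\ge2^h\ge\ell+1$, we can choose distinct $h$-element subsets $Z_0,\dots,Z_\ell$ of $Z$. For $U\subseteq[\ell]$, let
\[
\widehat U\coloneqq U\cup Z_{|U|}\subseteq R.
\]
If $\widehat U\subseteq\widehat{U'}$, then $U\subseteq U'$ and $Z_{|U|}=Z_{|U'|}$, and the latter forces $|U|=|U'|$. Hence
\begin{equation}\label{eq:antichain}
\widehat U\subseteq\widehat{U'}\quad\text{only if}\quad U=U'.
\end{equation}

Next we partition the core as $M=A\sqcup B\sqcup D$. The set $D$ has one vertex $d_U$ for each $U\subseteq[\ell]$. The set $B$ is a disjoint union of sets $B_r$, $r\in R$, where $|B_r|=2^{r-1}$ for $r\in[\ell]$ and $|B_r|=1$ for $r\in Z$. The set $A$ consists of the remaining vertices. For each $k\in[0,K)$, fix a subset $A_k\subseteq A$ of size $a+kq-h$. All of these choices are possible, because $a\ge h$ and
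\[
\bigl(a+(K-1)q-h\bigr)+|B|+|D|=a+(K+1)q+h-1\le m.
\]

The edges of $H$ are as follows.
\begin{itemize}
\item The sets $M$ and $R$ are cliques.
\item A vertex $r\in R$ is joined to all of $A$, to all of $B\setminus B_r$, and to those $d_U$ for which $r\in\widehat U$.
\item The selector $u_k$ is joined to all of $R\cup B\cup A_k$.
\end{itemize}
The map $\psi(U)\coloneqq\sum_{r\in[\ell]\setminus U}2^{r-1}$ is a bijection from the subsets of $[\ell]$ to $[0,q)$. So each $i\in[a,a+Kq)$ can be written uniquely as $i=a+kq+\psi(U)$ with $k\in[0,K)$ and $U\subseteq[\ell]$, and we define the switch $e_i\coloneqq u_kd_U$. In every graph $H_J$ the selectors are pairwise non-adjacent. A clique therefore contains at most one of them, which gives (b).

It remains to verify~\eqref{eq:board}. Fix $i=a+kq+\psi(U)$ and a set $J$ not containing $i$. Let $X\subseteq D\setminus\{d_U\}$ be the set of neighbours of $u_k$ in $D$, in the graph $H_J$. The cliques created by adding $e_i$ correspond to the cliques of $H_J$ inside the common neighbourhood of $u_k$ and $d_U$, which is $\widehat U\cup A_k\cup B\cup X$. We sort these cliques by their intersection $S$ with $\widehat U$. The rest of the clique is an arbitrary set of vertices of $A_k\cup B\cup X$ that are adjacent to all of $S$. Therefore
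\begin{equation}\label{eq:increment}
\gamma(H_{J\cup\{i\}})-\gamma(H_J)=\sum_{S\subseteq\widehat U}2^{|A_k|+\beta(S)+\sigma(S)},
\end{equation}
where
\[
\beta(S)\coloneqq\sum_{r\in R\setminus S}|B_r|
\qquad\text{and}\qquad
\sigma(S)\coloneqq\bigl|\{d_{U'}\in X:S\subseteq\widehat{U'}\}\bigr|.
\]
We have $\beta(\widehat U)=\psi(U)+h$. Since $d_U\notin X$, property~\eqref{eq:antichain} gives $\sigma(\widehat U)=0$. Thus the term $S=\widehat U$ of~\eqref{eq:increment} equals $2^{a+kq+\psi(U)}=2^i$. Every $B_r$ is non-empty, so $\beta(S)>\beta(\widehat U)$ for all $S\subsetneq\widehat U$. All other terms are therefore divisible by $2^{i+1}$, and the sum is an odd multiple of $2^i$.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}(i)}\label{sec:lower}

We begin by combining base graphs to realise every residue modulo $2^m$.

\begin{theorem}\label{thm:residues}
For sufficiently large $n$ there is an integer $t=\Phi(n)+O(\cE(n))$ with the following property. For every $m\in[n]$ and every integer $z$, there is a graph $G$ on at most $m+t$ vertices that contains a clique of size $m$ and satisfies
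\[
\gamma(G)\le n^22^m\qquad\text{and}\qquad\gamma^*(G)\equiv z\pmod{2^m}.
\]
\end{theorem}

\begin{proof}
Put $g\coloneqq\lfloor\lambda\rfloor$ and $w\coloneqq\lfloor L/g\rfloor$. We divide $[0,m)$ into intervals as follows. Let $a_{w+1}\coloneqq\min\{m,\lceil L\rceil\}$, and for $j=w,w-1,\dots,1$ let
\[
K_j\coloneqq\max\left\{0,\left\lfloor\frac{m-a_{j+1}}{2^{jg}}\right\rfloor-2\right\},
\qquad a_j\coloneqq a_{j+1}+K_j2^{jg}.
\]
Then $0\le m-a_j<3\cdot2^{jg}$ for every $j\in[w+1]$. For $j\le w$ this follows from the choice of $K_j$, and for $j=w+1$ it follows from $m\le n<2^{(w+1)g}$. Consequently
\begin{equation}\label{eq:Kbound}
K_j<3\cdot2^g\le\frac{3L}{\log L}\quad\text{for all $j\in[w]$},\qquad\text{and}\qquad m-a_1<\frac{3L}{\log L}.
\end{equation}

Fix a clique $M$ of size $m$. If $K_j\ge1$, then $a_{j+1}+(K_j+2)2^{jg}\le m$ and $a_{j+1}\ge\lceil L\rceil\ge jg$. Lemma~\ref{lem:base}, applied with $\ell=jg$, $K=K_j$ and $a=a_{j+1}$, then provides an $[a_{j+1},a_j)$-board with core $M$. For each of the $O(L)$ remaining indices $i\in[0,a_{w+1})\cup[a_1,m)$, take a simple $\{i\}$-board with core $M$. Call all these boards $H^1,\dots,H^b$, where $b=O(L)$. Their index sets $I_1,\dots,I_b$ partition $[0,m)$. We take the boards to be disjoint outside $M$, and let $H$ be their clique sum.

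No edge or switch joins two vertices that lie outside $M$ in different boards. Hence
\begin{equation}\label{eq:sum}
\gamma(H_J)=2^m+\sum_{c=1}^b\bigl(\gamma(H^c_{J\cap I_c})-2^m\bigr)\qquad\text{for all }J\subseteq[0,m).
\end{equation}
A switch affects only one term of this sum, so $H$ is a $[0,m)$-board.

\begin{claim}\label{clm:residues}
As $J$ ranges over the subsets of $[0,m)$, the numbers $\gamma(H_J)$ cover all residues modulo $2^m$.
\end{claim}

\begin{claimproof}
Let $J\ne J'$, and let $i$ be the least element of the symmetric difference $J\triangle J'$. Turn $J$ into $J'$ by adding or removing the elements of $J\triangle J'$ one at a time. By~\eqref{eq:board}, one step changes the clique count by an odd multiple of $2^i$, and every other step changes it by a multiple of $2^{i+1}$. As $i<m$, we get $\gamma(H_J)\not\equiv\gamma(H_{J'})\pmod{2^m}$. The claim follows because there are $2^m$ sets $J$.
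\end{claimproof}

All the graphs $H_J$ have the same number of vertices. By Claim~\ref{clm:residues}, one of them, say $G$, satisfies $\gamma^*(G)\equiv z\pmod{2^m}$.

In each use of Lemma~\ref{lem:base} we had $2^\ell\le n$, $2^h=O(L)$ and $K+1\le L$. So each term of the sum in~\eqref{eq:sum} is $O(nL^32^m)$, and this also holds for the simple boards. It follows that $\gamma(G)=O(nL^42^m)$, which is at most $n^22^m$ for large $n$.

Finally, by Lemma~\ref{lem:base}(a) and~\eqref{eq:Kbound}, the cost of $H$ is at most
\[
\sum_{j=1}^w\left(jg+O\Bigl(\frac{L}{\log L}\Bigr)\right)+O(L)
\le\frac{L^2}{2g}+O\Bigl(\frac{L^2}{\log^2L}\Bigr)=\Phi(n)+O(\cE(n)).
\]
This bound does not depend on $m$ or $z$, so it gives the required $t$.
\end{proof}

We now correct the leading digits.

\begin{proof}[Proof of Theorem~\ref{thm:main}\textup{(i)}]
Take $t$ from Theorem~\ref{thm:residues} and put $p\coloneqq\lceil2L\rceil$. We show that every integer $x$ with $0\le x\le2^{n-t-2p-5}$ equals $\gamma^*(G)$ for some graph $G$ on at most $n$ vertices. After adding isolated vertices, this gives $n+1+x\in\Gamma(n)$. That suffices, since $t+2p+5=\Phi(n)+O(\cE(n))$.

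Suppose first that $x<2^{p+2}$. The disjoint union of a complete graph on $i$ vertices and $i+1$ isolated edges has $3i+2$ vertices and exactly $2^i$ cliques of size at least two. Take a disjoint union of such graphs, one for each term $2^i$ in the binary expansion of $x$. It has $\gamma^*=x$, and its order is $O(p^2)$, which is at most $n$.

Now suppose that $x\ge2^{p+2}$. Put $s\coloneqq\lfloor\log x\rfloor-1$ and $m\coloneqq s-p$, so that
\[
2^{s+1}\le x<2^{s+2}\qquad\text{and}\qquad 1\le m\le s\le n-t-2p-6.
\]
Apply Theorem~\ref{thm:residues} with $z=x+p$ to obtain a graph $G_0$ with a clique $M$ of size $m$. Form $G_1$ by adding $p$ vertices that are joined to each other and to $M$, and to nothing else. This extends $M$ to a clique $M'$ of size $s$. It creates $2^s-2^m$ new cliques, of which $p$ are single vertices. Hence
\[
\gamma^*(G_1)=\gamma^*(G_0)+2^s-2^m-p\equiv x\pmod{2^m},
\qquad
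\gamma^*(G_1)\le n^22^m+2^s\le2^{s+1}\le x.
\]
Thus $x-\gamma^*(G_1)$ is a non-negative multiple of $2^m$ that is smaller than $2^{s+2}$. It is therefore a sum of at most $p+3$ powers $2^i$ with $m\le i\le s$, in which $2^s$ is used at most three times and every other power at most once.

For each term $2^i$ of this sum, add a vertex $v$ joined to exactly $i$ vertices of $M'$, and then a vertex joined only to $v$. This increases $\gamma^*$ by $(2^i-1)+1=2^i$. The resulting graph has $\gamma^*=x$ and at most $s+t+2(p+3)\le n$ vertices.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}(ii)}\label{sec:upper}

Throughout this section, put $\kappa\coloneqq\lambda+10$. Then $\frac12\log L\le\kappa\le2\log L$ and $2^{-\kappa}=2^{-10}(\log L)/L$. We first bound the number of set systems whose degrees decay geometrically. The method is the standard one of bounding a partition function by a value of its generating function.

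\begin{lemma}\label{lem:count}
Let $n$ be sufficiently large, let $y$ be a real number with $\sqrt L\le y\le L$, and let $j$ be an integer with $0\le j\le L^2$. Let $\mathcal N$ be the number of multisets of non-empty subsets of $[j]$ in which each $r\in[j]$ lies in at most $2^{y-\kappa r/y}$ members, counted with multiplicity. Then $\log\mathcal N\le\frac12\cdot2^y$.
\end{lemma}

\begin{proof}
Put $\theta\coloneqq\kappa/y$, $\varepsilon\coloneqq L^{-3}$ and $r_0\coloneqq\lfloor y-3/\theta\rfloor$. For large $n$ we have $\theta\le1$ and $r_0\ge0$. Define weights
\[
\omega_r\coloneqq\varepsilon+\theta\max\{0,r-r_0\}\quad\text{for $r\in[j]$},
\qquad
\omega(S)\coloneqq\sum_{r\in S}\omega_r\quad\text{for $S\subseteq[j]$}.
\]
Below, $S$ ranges over the non-empty subsets of $[j]$. We view a multiset as a function $\mu$ that assigns a non-negative integer $\mu(S)$ to each $S$. Every multiset counted by $\mathcal N$ satisfies
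\[
\sum_S\mu(S)\omega(S)\le Q\coloneqq\sum_{r=1}^j\omega_r2^{y-\theta r}.
\]
Summing $2^{Q-\sum_S\mu(S)\omega(S)}$ over all functions $\mu$, we obtain
\begin{equation}\label{eq:gf}
\mathcal N\le2^Q\,\Pi,\qquad\text{where}\quad\Pi\coloneqq\prod_S\bigl(1-2^{-\omega(S)}\bigr)^{-1}.
\end{equation}

We first estimate $Q$. We have $\theta r_0\ge\kappa-3-\theta\ge\kappa-4$ and
\[
\sum_{s\ge1}s2^{-\theta s}=\bigl(2^{\theta/2}-2^{-\theta/2}\bigr)^{-2}\le(\theta\ln2)^{-2}\le3\theta^{-2}.
\]
Since also $1/\theta\le2L/\log L$, it follows that
\begin{equation}\label{eq:Q}
\frac{Q}{2^y}\le\varepsilon j+\theta\,2^{-\theta r_0}\sum_{s\ge1}s2^{-\theta s}
\le\frac1L+\frac{48\cdot2^{-\kappa}}{\theta}\le\frac1L+\frac{96}{1024}\le\frac14.
\end{equation}

We next estimate $\Pi$. For every $S$ we have $1-2^{-\omega(S)}\ge1-2^{-\varepsilon}\ge\varepsilon/2$. The inequality $-\ln(1-x)\le x/(1-x)$, valid for $0\le x<1$, therefore gives
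\[
\log\Pi\le\frac{2}{\varepsilon\ln2}\sum_S2^{-\omega(S)}\le3L^3\prod_{r=1}^j\bigl(1+2^{-\omega_r}\bigr).
\]
The factors with $r\le r_0$ are at most $2$, and $\sum_{s\ge1}2^{-\theta s}\le1/(\theta\ln2)$. As $(\ln2)^{-2}<5/2$, we get
\[
\prod_{r=1}^j\bigl(1+2^{-\omega_r}\bigr)\le2^{r_0}\exp\Bigl(\frac1{\theta\ln2}\Bigr)\le2^{r_0+5/(2\theta)}\le2^{y-1/(2\theta)}.
\]
Now $1/\theta\ge\sqrt L/(2\log L)$, so $3L^32^{-1/(2\theta)}\le1/4$ for large $n$. Hence $\log\Pi\le2^y/4$. Together with~\eqref{eq:gf} and~\eqref{eq:Q}, this proves the lemma.
\end{proof}

We can now show that large clique counts are rare. Put
\[
\tau\coloneqq\left\lfloor\frac{L^2-L}{2\kappa}\right\rfloor=\Phi(n)+O(\cE(n)).
\]

\begin{theorem}\label{thm:tail}
For sufficiently large $n$, at most $2^{\,n-\frac14\cdot2^{\sqrt L}}$ elements of $\Gamma(n)$ exceed $2^{n-\tau+1}$.
\end{theorem}

Since $\tau\le L^2=o(2^{\sqrt L})$, Theorem~\ref{thm:tail} gives $|\Gamma(n)|\le2^{n-\tau+2}$, and so it implies Theorem~\ref{thm:main}(ii).

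\begin{proof}[Proof of Theorem~\ref{thm:tail}]
Let $\iota(H)$ denote the number of independent sets of a graph $H$. By taking complements, $\Gamma(n)$ is the set of values of $\iota$ on $n$-vertex graphs. Let $H$ be an $n$-vertex graph with $\iota(H)>2^{n-\tau+1}$. A vertex of degree $d$ lies in at most $2^{n-1-d}$ independent sets. Hence, if all vertices of a set $X\subseteq V(H)$ have degree at least $d$, then
\begin{equation}\label{eq:delete}
0\le\iota(H)-\iota(H-X)\le|X|\,2^{n-d}.
\end{equation}
Let $T=\{v_1,\dots,v_k\}$ be the set of vertices of degree greater than $L^3$, labelled so that their degrees in $H$ satisfy $d_1\le\dots\le d_k$. Let $W$ be the set of non-isolated vertices of $H-T$.

\begin{claim}\label{clm:structure}
We have $k<\tau$ and $|W|\le6L^2(L^3+1)$.
\end{claim}

\begin{claimproof}
By~\eqref{eq:delete} and the bound $\tau\le L^2$,
\[
2^{n-\tau+1}<\iota(H)\le2^{n-k}+n2^{n-L^3}\le2^{n-k}+2^{n-\tau},
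\]
so $k<\tau$. Next, take a maximal matching in $H-T$, and suppose that it has $\nu$ edges. An independent set contains at most one end of each of these edges, so $\iota(H)\le(3/4)^\nu2^n$. Thus $\nu\le\tau/\log(4/3)\le3L^2$. By maximality, every vertex of $W$ either is one of the $2\nu$ matched vertices or is adjacent to one. Each matched vertex has degree at most $L^3$, and the bound on $|W|$ follows.
\end{claimproof}

For $i\ge1$, define the thresholds
\[
y_i\coloneqq\sqrt{L+2\kappa i}\qquad\text{and}\qquad Y_i\coloneqq2^{y_i}.
\]
By the choice of $\tau$, we have $\sqrt L\le y_i\le L$, and hence $2^{\sqrt L}\le Y_i\le n$, for all $i\in[\tau]$. Let $j$ be the largest element of $\{0,\dots,k\}$ such that $d_i\le Y_i$ for all $i\in[j]$. We call $j$ the \emph{index} of $H$, and we call
\[
H'\coloneqq H-\{v_{j+1},\dots,v_k\}
\]
the \emph{truncation} of $H$. By Claim~\ref{clm:structure}, $j+1\in[\tau]$.

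If $j<k$, then every deleted vertex has degree at least $d_{j+1}>Y_{j+1}$. If $j=k$, then $H'=H$. In both cases, \eqref{eq:delete} gives
\[
0\le\iota(H)-\iota(H')\le\tau2^{n-Y_{j+1}}.
\]
Since $Y_{j+1}\le n$, the index $j$ and the isomorphism type of $H'$ together leave at most
\begin{equation}\label{eq:window}
\tau2^{n-Y_{j+1}}+1\le2\tau\,2^{n-Y_{j+1}}
\end{equation}
possible values for $\iota(H)$.

\begin{claim}\label{clm:types}
For each $j\in[0,\tau)$, the truncations of the graphs $H$ of index $j$ have at most $2^{25L^{10}+Y_{j+1}/2}$ isomorphism types.
\end{claim}

\begin{claimproof}
Let $P\coloneqq\{v_1,\dots,v_j\}\cup W$, so that $|P|\le7L^5$ by Claim~\ref{clm:structure}. Label the vertices of $P$ with $1,\dots,|P|$, giving $v_i$ the label $j+1-i$. A vertex of $H'$ outside $P$ is isolated in $H-T$, so all its neighbours in $H'$ lie in $\{v_1,\dots,v_j\}$. We may thus regard its neighbourhood as a subset of $[j]$. It follows that $H'$ is determined up to isomorphism by its order, the labelled graph $H'[P]$, and the multiset of non-empty neighbourhoods of the vertices outside $P$.

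There are at most $(n+1)(7L^5+1)2^{49L^{10}/2}\le2^{25L^{10}}$ possibilities for the first two of these. For the third, put $y\coloneqq y_{j+1}$. The element $r\in[j]$ lies in at most $d_{j+1-r}\le Y_{j+1-r}$ members of the multiset, and
\[
\log Y_{j+1-r}=\sqrt{y^2-2\kappa r}\le y-\frac{\kappa r}{y}.
\]
By Lemma~\ref{lem:count}, there are at most $2^{Y_{j+1}/2}$ possible multisets.
\end{claimproof}

By~\eqref{eq:window} and Claim~\ref{clm:types}, the number of elements of $\Gamma(n)$ that exceed $2^{n-\tau+1}$ is at most
\[
\sum_{j=0}^{\tau-1}2^{25L^{10}+Y_{j+1}/2}\cdot2\tau\,2^{n-Y_{j+1}}
\le2\tau^2\,2^{\,n+25L^{10}-\frac12\cdot2^{\sqrt L}}
\le2^{\,n-\frac14\cdot2^{\sqrt L}}.
\]
The last step holds for large $n$ because $2^{\sqrt L}$ grows faster than every power of $L$.
\end{proof}

\section{Concluding Remarks}

Theorem~\ref{thm:main} also applies to the inverse problem. Let $v(N)$ be the least order of a graph with exactly $N$ cliques, or equivalently with exactly $N$ independent sets. Clearly $v(N)\ge\log N$. The growth of $v(N)$ is discussed by Chan, Heilman and Panova~\cite[Section~6.7]{CHP}.

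\begin{corollary}
Let $\varphi(x)\coloneqq\log^2x/\log\log x$ and fix $0<\varepsilon<1/2$. Then $v(N)\le\log N+(\frac12+\varepsilon)\varphi(\log N)$ for all sufficiently large $N$, while $v(N)>\log N+(\frac12-\varepsilon)\varphi(\log N)$ for all $N$ outside a set of natural density zero.
\end{corollary}

\begin{proof}
For the first statement, let $n\coloneqq\lfloor\log N+(\frac12+\varepsilon)\varphi(\log N)\rfloor$. Then $\Phi(n)=(\frac12+o(1))\varphi(\log N)$, so Theorem~\ref{thm:main}(i) gives $N\in\Gamma(n)$ when $N$ is large.

For the second, let $X$ be large and put $n\coloneqq\lfloor\log X+(\frac12-\varepsilon)\varphi(\log X)\rfloor$. As $\varphi$ is eventually increasing, all but $O(1)$ of the exceptional integers $N\le X$ satisfy $v(N)\le n$. Adding an isolated vertex shows that $|\Gamma(k)|$ is non-decreasing in $k$. By Theorem~\ref{thm:main}(ii), the number of integers $N$ with $v(N)\le n$ is therefore at most
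\[
(n+1)|\Gamma(n)|\le(n+1)X\,2^{-(\varepsilon-o(1))\varphi(n)}=o(X).\qedhere
\]
\end{proof}

Two questions remain. We have shown that the ratio $\bigl(n-\log|\Gamma(n)|-\Phi(n)\bigr)/\cE(n)$ is bounded, but we do not know whether it converges. Also, in view of Linek's theorem~\cite{Linek}, it is natural to ask how many values the number of independent sets takes on bipartite graphs with $n$ vertices. The upper bound of Theorem~\ref{thm:main} applies to this problem. Our construction does not, since the complements of our graphs are not bipartite in general.

\end{document}
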